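\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\tX}{{\tilde X}}
\newcommand{\ratl}{\dashrightarrow}
\newcommand{\BM}{{\mathrm{BM}}}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{\textbf{.}}{.5em}{\thmnote{#3}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{citing}
\newtheorem*{custom}{}
\numberwithin{equation}{section}

\title[Termination for symplectic manifolds]{A short proof of the termination of log minimal model programs for irreducible symplectic manifolds}
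\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lehn and Pacienza that all log minimal model programs on a projective irreducible symplectic manifold terminate. It uses multiplicities of divisors at smooth points in place of minimal log discrepancies.
\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

The minimal model program (MMP) tries to make the log canonical divisor of a pair nef by a succession of divisorial contractions and flips. For klt pairs the individual steps exist by \cite{BCHM}. Whether the process must stop, however the steps are chosen, is open in general.

For irreducible symplectic manifolds the answer is known. Matsushita and Zhang \cite[Theorem 4.1]{MZ} treated programs consisting of flips only, in which all varieties remain smooth. Lehn and Pacienza \cite{LP} treated arbitrary programs, in which a divisorial contraction may be followed by flips of singular varieties. The purpose of this note is to give a simpler proof of their theorem.

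\begin{custom}[Theorem \ref{thm main}]
Suppose that $\Delta$ is an effective $\R$-divisor on a projective irreducible symplectic manifold $X$ and that $(X,\Delta)$ is log canonical. Then the log-MMP for $(X,\Delta)$ can be run, and it stops after finitely many steps for any choice of extremal rays. Its outcome $(X',\Delta')$ is a minimal model, the variety $X'$ is symplectic with canonical singularities, and $\Delta'$ is effective, $\R$-Cartier and nef.
\end{custom}

Both \cite{MZ} and \cite{LP} rest on Shokurov's theorem \cite{Sh} that termination follows from lower semi-continuity and the ascending chain condition for minimal log discrepancies. In \cite{LP}, the first property is obtained by descending along a crepant resolution the theorem of Ein, Musta\c{t}\u{a} and Yasuda \cite{EMY}, which is proved with jet schemes. For the second, the authors study locally trivial deformations, extend Huybrechts' theorem on birational symplectic manifolds to singular varieties, and apply Kawakita's discreteness theorem \cite{Kaw}. The same strategy covers certain further singularities \cite{LMP}. Recently Hashizume \cite[Corollary 1.6]{Has} proved termination on all klt Calabi--Yau pairs when $\Delta$ is big. He avoids minimal log discrepancies, and uses instead bounds on local volumes and an induction on the dimension.

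Our proof uses none of these results. It has two parts, the first of which is a direct argument for smooth varieties.

\begin{custom}[Theorem \ref{thm smooth}]
There is no infinite sequence of $D$-flips, with $D$ an effective $\R$-divisor, in which all varieties are smooth and projective with trivial canonical bundle.
\end{custom}

The statement is a known consequence of \cite{Sh} and \cite{EMY}; our contribution is the following proof. In an infinite sequence $(X_i,D_i)$, the multiplicities of the $D_i$ at points take only finitely many values. For a suitable one of these values $m$, the sets
\[
U_i=\{x\in X_i\mid \mult_x D_i<m\}
\]
eventually form an ascending chain of open immersions, and this chain grows infinitely often. But the $X_i$ all have the same Betti numbers, and one exact sequence in homology shows that such a chain must become stationary.

The second part shows that the singular varieties in the program need no separate treatment.

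\begin{custom}[Theorem \ref{thm lift}]
Let $\pi:\tX\to X$ be a birational morphism from a projective irreducible symplectic manifold, and let $X\ratl X^+$ be a $\Delta$-flip. Then there is a non-empty finite sequence of $\pi^*\Delta$-flips $\tX\ratl\cdots\ratl\tX^+$ between projective irreducible symplectic manifolds such that the induced map $\pi^+:\tX^+\ratl X^+$ is a morphism and the strict transform of $\pi^*\Delta$ is $(\pi^+)^*\Delta^+$.
\end{custom}

Beyond textbook material we use three inputs. Two of them are also used in \cite{MZ} and \cite{LP}: the results of \cite{BCHM}, and Namikawa's theorem that flops of symplectic manifolds are smooth \cite{Na}. The third is Batyrev's theorem on the Betti numbers of birational Calabi--Yau manifolds \cite{Bat}.

Several ideas are borrowed. Passing to an extremal value that occurs infinitely often and then counting cycles is the pattern of Shokurov's proof in \cite{Sh}, and the count of cycles goes back to \cite[Theorem 5-1-15]{KMM}. Lifting a flip by a relative MMP is a standard device, see for instance \cite{Bir}. Namikawa's theorem is applied as in \cite{MZ,LP}. What we have not found in the literature is the chain of the sets $U_i$, and the reduction of the singular case to the smooth one.

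\section{Multiplicities}\label{sec mult}

\subsection{Notation and conventions}\label{subsec notation}
Varieties are irreducible and defined over $\C$, and points are closed unless we say otherwise. If $v=\ord_E$ is the valuation of a prime divisor $E$ over a normal variety $X$ and $D$ is an $\R$-Cartier divisor on $X$, then $v(D)$ is the coefficient of $E$ in the pullback of $D$.

Let $D$ be an effective $\R$-divisor on a normal $\Q$-factorial projective variety $X$. A \emph{$D$-step} is a birational map $\phi:X\ratl X^+$ given by birational morphisms of normal projective varieties
\[
X\xrightarrow{\ f\ } Z\xleftarrow{\ f^+\ }X^+
\]
such that $X^+$ is $\Q$-factorial, $f$ is not an isomorphism, $f^+$ contracts no divisor, $-D$ is $f$-ample, and $D^+:=\phi_*D$ is $f^+$-ample. It is a \emph{$D$-flip} if $f$ contracts no divisor either. In a sequence of steps, $D$ is replaced by $D^+$ each time. Over $Z\setminus f(\Exc f)$ the relatively ample divisor $D^+$ is the pullback of $f_*D$, so $f^+$ is an isomorphism there. Hence $\phi$ is an open immersion on $X\setminus \Exc f$.

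Suppose that $X$ has canonical singularities and $K_X\sim 0$. Then $(X,\varepsilon D)$ is klt for small $\varepsilon>0$, and $K_X+\varepsilon D\sim_\R\varepsilon(K_X+D)\sim_\R\varepsilon D$. By the cone and contraction theorems \cite[Theorem 3.7]{KM}, either $D$ is nef or there is a $D$-negative extremal ray, and each such ray can be contracted. The contraction is birational, because the contracted curves lie in $\Supp D$. If it is small, its flip exists by \cite[Corollary 1.4.1]{BCHM}. So the steps of the log-MMP for $(X,D)$ exist and are $D$-steps, with $X^+=Z$ in the divisorial case.

A rational top form $\theta$ with divisor zero on $X$ also has divisor zero on $X^+$. Thus $K_{X^+}\sim0$, and the log discrepancy
\[
A(\ord_E)=1+\ord_E(\theta)
\]
is the same for $X$ and for $X^+$. In particular $X^+$ is again canonical, and it is terminal if $X$ is terminal and $\phi$ is a flip.

We use the \emph{negativity lemma} in the following form (\cite[Lemma 3.39]{KM}, \cite[Lemma 3.6.2]{BCHM}): if $h$ is a birational morphism of normal projective varieties and $G$ is an $\R$-Cartier divisor such that $-G$ is $h$-nef and $h_*G\geq 0$, then $G\geq 0$.

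\subsection{Multiplicities under a flip}
The first lemma is standard, cf.\ \cite[Lemma 3.38]{KM}.

\begin{lemma}\label{lemma monotone}
For a $D$-step and a divisorial valuation $v$ we have $v(D^+)\leq v(D)$. The inequality is strict if the center of $v$ on $X$ lies in $\Exc f$.
\end{lemma}
\begin{proof}
Let $p:W\to X$ and $p^+:W\to X^+$ be a common projective resolution. Put $h=f\circ p$ and $G=p^*D-(p^+)^*D^+$, so that $v(G)=v(D)-v(D^+)$. Since $-G$ is $h$-nef and $h_*G=0$, we have $G\geq0$.

Let $z\in f(\Exc f)$. The connected fiber $h^{-1}(z)$ contains a curve not contracted by $p$. As $G$ is negative on this curve, the fiber meets $\Supp G$. If the fiber were not contained in $\Supp G$, it would contain an irreducible curve meeting $\Supp G$ in a non-empty finite set. Then $G$ would be positive on that curve, which is impossible. So $p^{-1}(\Exc f)\subset\Supp G$, and the second claim follows.
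\end{proof}

Now let $X$ be smooth, let $C\subset X$ be a subvariety, and let $\gm_C$ be the maximal ideal of $\sO_{X,C}$. The multiplicity $\mult_C P$ of a prime divisor $P$ is the largest $k$ such that $\gm_C^k$ contains a local equation of $P$. We extend it linearly to $\R$-divisors. For $D\geq0$ the function $x\mapsto\mult_xD$ is upper semi-continuous in the Zariski topology, and it equals $\mult_CD$ at a general point of $C$. In particular, for $m\in\R$ the set
\[
U(X,D,m):=\{x\in X\mid \mult_xD<m\}
\]
is open. The exceptional divisor of the blow-up of a point $x$ defines a valuation $\ord_x$ with log discrepancy $\dim X$ and with $\ord_x(D)=\mult_xD$.

\begin{lemma}\label{lemma grow}
Let $\phi:X\ratl X^+$ be a $D$-flip between smooth varieties, and suppose that $\mult_xD\geq m$ for all $x\in\Exc f$. Then $\phi$ restricts to an open immersion
\[
U(X,D,m)\hookrightarrow U(X^+,D^+,m).
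\]
If $\mult_xD=m$ for some $x\in\Exc f$, this immersion is not surjective.
\end{lemma}
\begin{proof}
Call the two open sets $U$ and $U^+$. The first claim holds because $U$ is disjoint from $\Exc f$.

For the second, let $v=\ord_x$ and let $C\subset X^+$ be the center of $v$. Since $v\geq1$ on $\gm_C$, we have $\mult_CD^+\leq v(D^+)$. By Lemma \ref{lemma monotone},
\[
\mult_CD^+\leq v(D^+)<v(D)=m,
\]
so $C$ meets $U^+$. On the other hand $C$ does not meet $\phi(U)$, because the center of $v$ on $X$ is the point $x\notin U$.
\end{proof}

\subsection{Chains of open sets}

\begin{lemma}\label{lemma chain}
Let $U_0\hookrightarrow U_1\hookrightarrow\cdots$ be open immersions, where each $U_i$ is a Zariski open subset of a projective variety $X_i$. If the Betti numbers of the $X_i$ are bounded independently of $i$, then all but finitely many of the immersions are surjective.
\end{lemma}
\begin{proof}
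Suppose not, and let $d\geq0$ be the largest integer such that $U_{i+1}\setminus U_i$ has dimension $d$ for infinitely many $i$. After discarding finitely many terms, all these differences have dimension at most $d$. The closed subset $F_i:=U_i\setminus U_0$ of $U_i$ is the disjoint union of the first $i$ differences. So $\dim F_i\leq d$, and the number $N_i$ of $d$-dimensional irreducible components of $F_i$ tends to infinity.

Consider the exact sequence of Borel--Moore homology with rational coefficients \cite[\S 19.1]{Ful}
\[
H^{\BM}_{2d+1}(U_0)\longrightarrow H^{\BM}_{2d}(F_i)\longrightarrow H^{\BM}_{2d}(U_i).
\]
The classes of the $d$-dimensional components of $F_i$ form a basis of the middle term. The class of such a component in $U_i$ is the restriction of the class of its closure in $X_i$. Hence the image of the second arrow is contained in the image of $H_{2d}(X_i)\to H^{\BM}_{2d}(U_i)$, and
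\[
N_i\leq \dim H^{\BM}_{2d+1}(U_0)+b_{2d}(X_i).
\]
The right hand side is bounded, a contradiction.
\end{proof}

The bound on Betti numbers will come from Batyrev's theorem \cite[Theorem 1.1]{Bat}: \emph{birational smooth projective varieties with trivial canonical bundle have the same Betti numbers.}

\begin{theorem}\label{thm smooth}
There is no infinite sequence of $D$-flips, with $D$ an effective $\R$-divisor, in which all varieties are smooth and projective with trivial canonical bundle.
\end{theorem}
\begin{proof}
Let $(X_0,D_0)\ratl(X_1,D_1)\ratl\cdots$ be such a sequence, with flipping contractions $f_i:X_i\to Z_i$. Choose $\varepsilon>0$ such that $(X_0,\varepsilon D_0)$ is log canonical. For $x\in X_i$ and $v=\ord_x$, Lemma \ref{lemma monotone} gives
\[
\varepsilon\mult_xD_i=\varepsilon\, v(D_i)\leq\varepsilon\, v(D_0)\leq A(v)=\dim X_0 .
\]
Moreover, $\mult_xD_i$ is a linear combination, with non-negative integer weights, of the finitely many positive coefficients of $D_0$. So the numbers $\mult_xD_i$ lie in a finite set independent of $i$ and $x$.

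Put $m_i:=\min\{\mult_xD_i\mid x\in\Exc f_i\}$, and let $m$ be the smallest value that the sequence $(m_i)$ takes infinitely often. After discarding finitely many flips, $m_i\geq m$ for all $i$. By Lemma \ref{lemma grow}, the sets $U(X_i,D_i,m)$ form a chain of open immersions, infinitely many of which are not surjective. By Batyrev's theorem, this contradicts Lemma \ref{lemma chain}.
\end{proof}

\section{Crepant resolutions}\label{sec lift}

An \emph{irreducible symplectic manifold} is a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of one symplectic form $\sigma$. This section is devoted to the following theorem.

\begin{theorem}\label{thm lift}
Let $\pi:\tX\to X$ be a birational morphism from a projective irreducible symplectic manifold, and let $X\ratl X^+$ be a $\Delta$-flip. Then there is a non-empty finite sequence of $\pi^*\Delta$-flips $\tX\ratl\cdots\ratl\tX^+$ between projective irreducible symplectic manifolds such that the induced map $\pi^+:\tX^+\ratl X^+$ is a morphism and the strict transform of $\pi^*\Delta$ is $(\pi^+)^*\Delta^+$.
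\end{theorem}

Following \cite{Be}, a normal projective variety is \emph{symplectic} if its smooth locus carries a symplectic form that extends holomorphically to resolutions. Let $\tX\ratl Y$ be a birational map from a projective symplectic manifold to a normal projective variety, and suppose that its inverse contracts no divisor. Then $Y$ is symplectic. Indeed, $\sigma$ gives a symplectic form on $Y$ outside a subset of codimension at least two, hence on the whole smooth locus. This form extends to resolutions because holomorphic forms are birational invariants of smooth projective varieties.

We quote two results.

\begin{theorem}[{\cite[Corollary 1.4.2]{BCHM}}]\label{thm bchm}
Let $Y\to Z$ be a birational morphism of normal projective varieties and let $(Y,B)$ be a $\Q$-factorial klt pair. Then some $(K_Y+B)$-MMP over $Z$ ends with a pair whose log canonical divisor is nef over $Z$.
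\end{theorem}

The bigness hypothesis of \cite{BCHM} holds here because $Y\to Z$ is birational.

\begin{theorem}[{\cite[Corollary 1]{Na}}]\label{thm namikawa}
Let $Z$ be a projective symplectic variety, and let $Y\to Z$ and $Y'\to Z$ be crepant projective birational morphisms from $\Q$-factorial terminal varieties. If $Y$ is smooth, then so is $Y'$.
\end{theorem}

The next lemma is a special case of the semismallness of symplectic resolutions \cite[Lemma 2.11]{Kal}. In our setting it has a quick proof.

\begin{lemma}\label{lemma codim}
Let $g:\tX\to Z$ be a birational morphism from a projective irreducible symplectic manifold to a projective variety. Then the image of every prime divisor $E\subset\tX$ has codimension at most two.
\end{lemma}
\begin{proof}
Let $\dim\tX=2n$. The Beauville--Bogomolov form $q$ has signature $(1,h^{1,1}-1)$ on $H^{1,1}(\tX,\R)$, is positive on ample classes, and satisfies Fujiki's relation $\alpha^{2n}=c\,q(\alpha)^n$ with $c>0$, see \cite[\S 23]{GHJ}. Let $L$ be the pullback of an ample divisor on $Z$. It is nef and big, so $q(L)>0$.

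If $\dim g(E)\leq 2n-3$, then $L^{2n-1}\cdot E=L^{2n-2}\cdot E^2=0$, that is, $(L+tE)^{2n}=L^{2n}+O(t^3)$ as $t\to0$. Fujiki's relation gives $q(L+tE)=q(L)+O(t^3)$, so $q(L,E)=q(E)=0$. As $q$ is negative definite on $L^\perp$, the class of $E$ vanishes, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm lift}]
Let $f:X\to Z$ be the flipping contraction, and put $D=\pi^*\Delta$ and $T=f(\Exc f)$. Since $f$ is small and its fibers over $T$ have positive dimension, $T$ has codimension at least three in $Z$. By Lemma \ref{lemma codim}, no divisor of $\tX$ lies over $T$.

Apply Theorem \ref{thm bchm} to $(\tX,\varepsilon D)$ over $Z$, with $\varepsilon>0$ small. We obtain a finite sequence of $D$-steps
\begin{equation}\label{eq lift}
(\tX,D)\ratl\cdots\ratl(\tX^+,D^+)
\end{equation}
over $Z$ such that $D^+$ is nef over $Z$. It is non-empty, since $D$ is not nef over $Z$. Over $Z\setminus T$ the divisor $D$ is a pullback from the base. So, by induction, each step contracts only curves lying over $T$ and is an isomorphism over $Z\setminus T$. As no divisor lies over $T$, all the steps are flips.

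By \S\ref{subsec notation}, the varieties in \eqref{eq lift} are therefore $\Q$-factorial and terminal with trivial canonical divisor. They are crepant over the symplectic variety $Z$, so they are smooth by Theorem \ref{thm namikawa}. Being isomorphic to $\tX$ in codimension one, they are simply connected and their $2$-forms are the multiples of a symplectic form. Thus they are irreducible symplectic manifolds.

It remains to compare $\tX^+$ with $X^+$. Let $W$ be a common projective resolution of $\tX$, $\tX^+$ and $X^+$. Let $M$, $P$ and $Q$ be the pullbacks to $W$ of $D$, $D^+$ and $\Delta^+$, respectively. Note that $M$ is also the pullback of $\Delta$, and that $P$ and $Q$ are nef over $Z$. By Lemma \ref{lemma monotone}, and because flips are isomorphisms in codimension one,
\begin{itemize}
\item $M-P$ is effective and exceptional over $\tX^+$,
\item $M-Q$ is effective and exceptional over $X^+$.
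\end{itemize}
So $P-Q=(M-Q)-(M-P)$ has effective pushforward to $\tX^+$, and $Q-P$ is nef over $\tX^+$. The negativity lemma gives $P\geq Q$. The same argument over $X^+$ gives $Q\geq P$. Hence $P=Q$.

A curve contracted by $W\to\tX^+$ lies over a point of $Z$ and has degree zero on $P=Q$. Since $\Delta^+$ is ample over $Z$, the curve is also contracted by $W\to X^+$. By the rigidity lemma, $W\to X^+$ factors through a morphism $\pi^+:\tX^+\to X^+$. Finally, $P=Q$ gives $D^+=(\pi^+)^*\Delta^+$.
\end{proof}

\section{Termination}\label{sec term}

\begin{theorem}[Lehn--Pacienza]\label{thm main}
Suppose that $\Delta$ is an effective $\R$-divisor on a projective irreducible symplectic manifold $X$ and that $(X,\Delta)$ is log canonical. Then the log-MMP for $(X,\Delta)$ can be run, and it stops after finitely many steps for any choice of extremal rays. Its outcome $(X',\Delta')$ is a minimal model, the variety $X'$ is symplectic with canonical singularities, and $\Delta'$ is effective, $\R$-Cartier and nef.
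\end{theorem}
\begin{proof}
Consider any log-MMP
\[
(X,\Delta)=(X_0,\Delta_0)\ratl(X_1,\Delta_1)\ratl\cdots.
\]
By \S\ref{subsec notation}, each $X_i$ is $\Q$-factorial and canonical with $K_{X_i}\sim0$, and the program can be continued as long as $\Delta_i$ is not nef.

We define birational morphisms $\pi_i:\tX_i\to X_i$ from projective irreducible symplectic manifolds inductively, starting with the identity of $X$. If $X_i\to X_{i+1}$ is a divisorial contraction, we compose it with $\pi_i$. If $X_i\ratl X_{i+1}$ is a flip, we let $\pi_{i+1}$ be the morphism given by Theorem \ref{thm lift}. In that case
\begin{equation}\label{eq block}
(\tX_i,\pi_i^*\Delta_i)\ratl(\tX_{i+1},\pi_{i+1}^*\Delta_{i+1})
\end{equation}
is a non-empty sequence of flips between symplectic manifolds.

A divisorial contraction lowers the Picard number and a flip preserves it. So if the program were infinite, all steps from some index $k$ on would be flips. The sequences \eqref{eq block} for $i\geq k$ would then join to an infinite sequence of $\pi_k^*\Delta_k$-flips between smooth projective varieties with trivial canonical bundle. This is excluded by Theorem \ref{thm smooth}.

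Hence the program ends with a pair $(X',\Delta')$ such that $K_{X'}+\Delta'\sim_\R\Delta'$ is nef. The divisor $\Delta'$ is the pushforward of $\Delta$ to a $\Q$-factorial variety, so it is effective and $\R$-Cartier. The inverse of $X\ratl X'$ contracts no divisor, so $X'$ is symplectic, as observed in Section \ref{sec lift}. By Lemma \ref{lemma monotone}, the log discrepancies $A(v)-v(\Delta_i)$ do not decrease along the program, and that of a contracted divisor increases strictly. Thus $(X',\Delta')$ is log canonical and is a minimal model of $(X,\Delta)$.
\end{proof}

\begin{remark}
Log canonicity of $(X,\Delta)$ was needed only to conclude that $(X',\Delta')$ is log canonical. Irreducibility was needed only in Lemma \ref{lemma codim}, which can be replaced by the semismallness of symplectic resolutions \cite[Lemma 2.11]{Kal}. With this replacement, the proof gives termination for every effective $\R$-divisor on every projective symplectic manifold.
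\end{remark}

\end{document}
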